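\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjA}{Conjecture A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\h}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\mC}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\mO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fK}{\mathfrak K}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\Res}{Res}

\title{Cycles on the universal moduli of Higgs bundles over the hyperelliptic locus}
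\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C25, 14D20, 14H60}

\begin{document}

\begin{abstract}
We show that the Franchetta property fails for the universal moduli space of Higgs bundles with fixed determinant over hyperelliptic curves with a marked Weierstrass point, in every rank $r\geq2$, degree prime to $r$, and genus $g\geq2$. In odd rank and genus $g\geq 3$ it fails over the hyperelliptic locus itself. For $g\geq4$ it then fails even modulo algebraic equivalence, because of the Gross--Schoen cycles of dihedral covers of the line. In rank $2$ we compute all Chow groups of the universal space. They surject onto the even monodromy invariant cohomology of a fiber, the kernel has dimension $\binom{g+1}{3}$, and polynomial Pell equations decide on which fibers it survives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

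A cycle on the total space of a universal family is far more constrained than a cycle on a single fiber. The Franchetta problem asks whether such a cycle is determined by its cohomology class on a fiber. For vector bundles on hyperelliptic curves, Saha proposed the following answer.

\begin{conjA}[\cite{Sa}]
Let $C$ be a hyperelliptic curve of genus $g\geq2$. The Chow ring of the universal stack of rank $r$, degree $d$ bundles over $\h_g$ maps isomorphically onto the subring of $H^*(Bun_{r,d}(C))$ generated by the twisted $\kappa$-classes.
\end{conjA}

The case $r=1$ is due to Larson \cite{La}, and the case $r=g=2$ to Saha \cite{Sa}. Ghosh and Saha \cite{GS} proved it for $r=2$ in every genus, using the work of Canning--Larson \cite{CL} and Tavakol \cite{Ta} on pointed hyperelliptic curves. Over $\mathcal M_g$ the statement is obstructed by the Gross--Schoen cycle \cite{GrS}, which vanishes on hyperelliptic curves. This suggests that the standard moduli spaces attached to a hyperelliptic curve might carry no canonical homologically trivial cycles at all. We show that Hitchin's moduli space carries such cycles in every rank.

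Let $\Lambda$ be a line bundle on $C$ of degree $d$ prime to $r$, and let $N_C(r,\Lambda)$ be the moduli space of stable rank $r$ Higgs bundles with determinant $\Lambda$ and trace-free Higgs field. It is smooth and contains the cotangent bundle of the moduli space $U_C(r,\Lambda)$ of stable bundles as a dense open subset. Let $\h_g^w$ be the stack of hyperelliptic curves with a Weierstrass point $w$. The choice $\Lambda=\mO(dw)$ gives a family
\[
\N^w(r,d,g)\to\h_g^w .
\]
When $d$ is even, $\Lambda$ does not depend on $w$, and we get a family $\N(r,d,g)\to\h_g$. For odd $r$, every residue class modulo $r$ contains an even $d$. We prove the following.

\begin{theorem}\label{main}
Let $r\geq2$, $g\geq2$ and $\gcd(r,d)=1$.
\begin{enumerate}
\item The family $\N^w(r,d,g)\to\h_g^w$ does not have the Franchetta property.
\item If $d$ is even and $g\geq3$, neither does $\N(r,d,g)\to\h_g$.
\item If $d$ is even and $g\geq4$, there is a cycle on $\N(r,d,g)$ which is homologically trivial on every fiber and has infinite order in the Griffiths group of a very general fiber.
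\end{enumerate}
\end{theorem}

In rank $2$ the failure can be measured exactly. Call a monic squarefree polynomial $f_1\in\mathbb C[x]$ of even degree \emph{Pellian} if $P^2-f_1Q^2=1$ has a polynomial solution with $Q\neq0$.

\begin{theorem}\label{ranktwo}
Let $g\geq2$, let $d$ be odd, and put $\N=\N^w(2,d,g)$. Let $N_C$ be the fiber over the curve $y^2=f(x)$, where $f$ is monic of degree $2g+1$ and $w=\infty$.
\begin{enumerate}
\item Restriction and the cycle class map give an exact sequence
\[
0\to\fK\to A^*(\N)\to H^{2*}(N_C,\Q)^{\pi_1(\h_g^w)}\to0 .
\]
The ideal $\fK$ has square zero and dimension $\binom{g+1}{3}$, and
\[
\hilb(\fK)=\sum_{j=0}^{g-2}(j+1)(g-1-j)\,T^{3g-3-j}.
\]
\item The restriction $A^*(\N)\to A^*(N_C)$ is injective if and only if $f$ has a non-Pellian monic factor in each of the degrees $4,6,\dots,2g$. This holds for very general $f$. The restriction kills $\fK$ if and only if all monic factors of $f$ of these degrees are Pellian.
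\end{enumerate}
\end{theorem}

Thus the analogue of the Ghosh--Saha theorem for Higgs bundles holds in codimension at most $2g-2$, and fails in every codimension from $2g-1$ to $3g-3$. The full Hilbert series of $A^*(\N)$ is given in \eqref{fullseries}.

All the cycles come from fixed loci of the action that scales the Higgs field. These loci, and the Prym varieties in their cohomology, were described by Hitchin \cite{Hi} and Hausel--Thaddeus \cite{HT}. For a single curve, the resulting motivic decompositions are due to Hoskins--Pepin Lehalleur \cite{HPL} and Fu--Hoskins--Pepin Lehalleur \cite{FHPL}. The latter also showed that the rank $2$ motive is not generated by the motive of a general curve. Section \ref{sec:BB} carries the decomposition over to families.

In Section \ref{sec:powers} we compute the Chow groups of the relevant Prym motives by interpolation, in the spirit of \cite{CL}, and Section \ref{sec:two} deduces Theorem \ref{ranktwo}. Section \ref{sec:all} proves the first two parts of Theorem \ref{main}. Section \ref{sec:odd} proves the third by applying the Collino--Pirola formula \cite{CP} to dihedral deformations of a cyclic cover.

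These results concern Higgs bundles. They do not decide Conjecture A for $r\geq3$, and for $r\geq3$ we do not compute the whole Chow ring.

\section*{Notation}

We work over $\mathbb C$. Chow groups have rational coefficients, extended to $\mathbb C$ when we decompose them under a finite abelian group. For a graded vector space $V$ we put $\hilb(V)=\sum\dim V^i\,T^i$. Products and symmetric products of families are taken over the base.

For a hyperelliptic curve $C$ we write $\iota$ for the involution, $H$ for the $g^1_2$, $K=H^{g-1}$ for the canonical bundle, and $J$ for the Jacobian. In families, $H$ and $\Lambda$ are regarded as sections of the relative Picard scheme.

\section{Preliminaries}

\subsection{The Franchetta property}

\begin{definition}[\cite{FLV,GS}]
A smooth family $\X\to B$ has the \emph{Franchetta property} if every class in $A^*(\X)$ that is homologically trivial on a very general fiber restricts to zero in the Chow ring of every fiber. It has the \emph{strong Franchetta property} if $A^*(\X)\to H^*(X_b)$ is injective for every $b$.
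\end{definition}

For a smooth projective family and $z\in A^*(\X)$, the set of $b$ with $z_b=0$ is a countable union of closed subsets. So is the set of $b$ with $z_b$ algebraically trivial. Over an irreducible base, each condition therefore holds on all fibers or fails on a very general one.

\subsection{Parameter spaces}

Let $S$ be the space of monic squarefree polynomials of degree $2g+1$. Then $\h_g^w=[S/(\mathbb G_a\rtimes\mathbb G_m)]$, where the group acts through the substitutions $(x,y)\mapsto(t^2x+c,t^{2g+1}y)$.

\begin{lemma}\label{atlas}
For a smooth family $\X\to\h_g^w$, the pullback $A^*(\X)\to A^*(\X_S)$ is an isomorphism.
\end{lemma}

\begin{proof}
The pullback is surjective, and its kernel is generated by the first Chern class of the line bundle attached to the character $t$. The discriminant trivializes a nonzero power of this line bundle.
\end{proof}

The monodromy of $\pi_1(S)$ on $H^1(C)$ is Zariski dense in the symplectic group \cite{AC}, and $\pi_1(S)$ surjects onto $\pi_1(\h^w_g)$.

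\subsection{Relative motives}

We use Chow motives over a smooth connected quasi-projective base, with Lefschetz motive $\mathbb L$. By a theorem of Guletski\u{\i} \cite[Corollary C]{Gu}, an endomorphism of a motive generated by relative curves is nilpotent if it is numerically trivial on the generic fiber.

For a smooth family $\X$ of double covers of $\p^1$ of genus $a$, with a section, put $\fm_\X=(\X,\frac12(1-\iota))$. Then $\fh(\X)=\fh(\p^1)\oplus\fm_\X$, and $\Sym^i\fm_\X$ has fiberwise cohomology $\bigwedge^iH^1$. A nilpotent projector is zero, so
\begin{equation}\label{kimura}
\Sym^i\fm_\X=0\qquad\text{for }i>2a.
\end{equation}

Let $\mC\to S$ be the universal curve, and let $\mathcal U\to S$ have fibers $U_C(2,\mO(w))$. We use the decomposition
\begin{equation}\label{Udec}
\fh(\mathcal U)\simeq\fh(\mC^{(g-1)})\otimes\mathbb L^{g-1}\oplus\bigoplus_{i=0}^{g-2}\fh(\mC^{(i)})\otimes(\mathbb L^i\oplus\mathbb L^{3g-3-2i}).
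\end{equation}
It is proved over a field in \cite{FHPL} and for this family in \cite[Appendix A]{GS}.

\section{A decomposition over families}\label{sec:BB}

\subsection{The scaling action}

Consider a family of curves of genus $g$ over a smooth quasi-projective variety $B$, with a section $\Lambda$ of $\operatorname{Pic}^d$ and $\gcd(r,d)=1$. The relative moduli space $\N\to B$ is smooth and quasi-projective, and $\mathbb G_m$ acts on it by scaling the Higgs field. The Hitchin map is proper \cite{Si} and its target has positive weights. Hence every point has a limit as $t\to0$, and the components $F_\alpha$ of the fixed locus are smooth and projective over $B$.

By \cite{BB}, the attracting set $\N_\alpha^+$ of $F_\alpha$ is an affine space bundle over $F_\alpha$, and the components can be numbered so that each $\N_\alpha=\bigcup_{\beta\leq\alpha}\N_\beta^+$ is closed. Let $c_\alpha$ be the codimension of $\N^+_\alpha$. Let $Z_\alpha\subset F_\alpha\times_B\N_\alpha$ be the closure of the graph of $\N_\alpha^+\to F_\alpha$. For a smooth quasi-projective variety $B'$ over $B$, the Gysin pullbacks of the $Z_\alpha$ define
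\[
\Phi_{B'}:\bigoplus_\alpha A^{*-c_\alpha}(F_{\alpha,B'})\to A^*(\N_{B'}).
\]
These maps commute with pullback in $B'$.

\begin{proposition}\label{BBprop}
Each $\Phi_{B'}$ is an isomorphism. On a fiber, the same correspondences give a monodromy equivariant isomorphism in cohomology, and $\Phi(z)$ is algebraically trivial if and only if $z$ is.
\end{proposition}

\begin{proof}
The argument is the usual one over a field \cite{Br,HPL}. Since $F_\alpha$ is smooth and is proper over $B$, the cycle $Z_\alpha$ maps the higher Chow groups of $F_{\alpha,B'}$ to those of $\N_{\alpha,B'}$. Its composite with restriction to $\N^+_{\alpha,B'}$ is pullback along an affine space bundle, so it is an isomorphism. The localization sequence of $\N_{\alpha-1,B'}\subset\N_{\alpha,B'}$ therefore breaks into split short exact sequences, and induction on $\alpha$ gives the first claim. The same proof works for Borel--Moore homology. Equivariance holds because the correspondences are defined over $B$.

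For the last claim, let $B'$ be a smooth connected curve mapping to a point of $B$. Suppose $\Phi(z)=W_{t_1}-W_{t_0}$ with $W\in A^*(\N_{B'})$. Writing $W=\Phi_{B'}(W')$, we get $z=W'_{t_1}-W'_{t_0}$. The converse is clear.
\end{proof}

The $Z_\alpha$ commute with smooth base change, so $\Phi$ is also defined over $\h_g$ and $\h_g^w$. To prove Theorem \ref{main}, it thus suffices to find a suitable cycle on one fixed component.

\subsection{The fixed loci}

Let $\mathbf m=(m_1,\dots,m_{r-1})$ satisfy $0\leq m_j<2g-2$ and $\sum jm_j\equiv d\pmod r$. Define
\begin{equation}\label{Fm}
F_{\mathbf m}=\Big\{(D_1,\dots,D_{r-1},L)\ :\ D_j\in C^{(m_j)},\ \ L^r\simeq\Lambda K^{r(r-1)/2}\big(-\textstyle\sum_jjD_j\big)\Big\}.
\end{equation}
This is a $J[r]$-torsor over $\prod C^{(m_j)}$. Given a point of it, put $L_1=L$ and $L_{i+1}=L_iK^{-1}(D_{r-i})$. The inclusions $L_i\to L_{i+1}K$ define a Higgs field on $\bigoplus L_i$, a bundle with determinant $\Lambda$. The nonzero invariant subbundles are the sums $L_i\oplus\dots\oplus L_r$, and the degrees of the $L_i$ decrease strictly, so this Higgs bundle is stable. In this way $F_{\mathbf m}$ is a component of the fixed locus \cite[\S10]{HT}.

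For $r=2$ the fixed components are $U_C(2,\Lambda)$, with $c_\alpha=0$, and the $F_k$ for $k=1,3,\dots,2g-3$, with $c_\alpha=3g-3-k$ \cite[\S7]{Hi}.

Given a Weierstrass point $w$, we shall also use the curve
\[
\widetilde C=\{(p,M)\in C\times J:M^r\simeq\mO(p-w)\}.
\]
It is the maximal abelian \'etale cover of $C$ of exponent $r$. For a nontrivial character $\chi$ of $J[r]$, the $\chi$-part of $H^*(\widetilde C)$ lies in degree $1$ and has dimension $2g-2$.

\section{Powers of two universal hyperelliptic curves}\label{sec:powers}

Fix $a,b\geq0$. Let $B$ be a nonempty open subset of the affine space of pairs $(f_1,f_2)$ of monic polynomials of degrees $2a+2$ and $2b+1$, on which both are squarefree. Consider the smooth projective families
\[
\X:\ u^2=f_1(x),\qquad\Y:\ v^2=f_2(x),
\]
of genera $a$ and $b$. The first has two sections $\infty_\pm$ at infinity, and the second has one. Put
\[
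M_{i,j}=A^*(\Sym^i\fm_\X\otimes\Sym^j\fm_\Y).
\]
This is the space of classes on $\X^i\times\Y^j$ that are symmetric in each of the two groups of factors and change sign under the involution of any one factor. Let $e$ denote the projector onto it. The exterior product followed by $e$ makes $M=\bigoplus M_{i,j}$ a commutative algebra. It contains
\[
s=[\infty_+]-[\infty_-]\in M_{1,0},\qquad\delta_X=e[\Delta_\X]\in M_{2,0},\qquad\delta_Y=e[\Delta_\Y]\in M_{0,2}.
\]

\begin{theorem}\label{Mthm}
The monomials $s^\epsilon\delta_X^m\delta_Y^n$ with $\epsilon\in\{0,1\}$, $m+\epsilon\leq a$ and $n\leq b$ form a basis of $M$. On the fiber over $(f_1,f_2)$ they behave as follows.
\begin{enumerate}
\item If $\epsilon=0$, the cohomology class is a nonzero multiple of $\theta_X^m\otimes\theta_Y^n$, where $\theta\in\bigwedge^2H^1$ is the symplectic form.
\item If $\epsilon=1$, the cycle is algebraically trivial, and it is zero if and only if $f_1$ is Pellian.
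\end{enumerate}
The corresponding statements hold when $\X$ and $f_1$ are omitted.
\end{theorem}

\begin{proof}
We first show by induction that $s,\delta_X,\delta_Y$ generate $M$. We have $M_{0,0}=A^*(B)=\Q$. By \eqref{kimura} we may assume that $i\leq2a$, $j\leq2b$ and $(i,j)\neq(0,0)$.

Let $\Omega\subset\X^i\times\Y^j$ be the open set where no point is at infinity and the $x$-coordinates within each group are distinct. The equations $f_1(x_k)=u_k^2$ can be solved uniquely for the lowest $i$ coefficients of $f_1$, and similarly for $f_2$. So $\Omega$ is open in an affine space, and $e$ kills $A^*(\Omega)=\Q$. By excision, $M_{i,j}$ is spanned by projections of classes supported on the complement. Up to symmetry there are three cases.

\begin{itemize}
\item A point of $\Y$ lies at infinity. The involution of that factor fixes this locus pointwise, so its contribution is zero.
\item A point of $\X$ equals $\infty_+$. This contributes $s\cdot M_{i-1,j}$.
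\item Two points of $\X$ coincide. This locus is $\X\times(\X^{i-2}\times\Y^j)$. Applying the involution to both points does not change the projection, so we may assume that the class comes from $\p^1\times(\X^{i-2}\times\Y^j)$. It is then the sum of a class pulled back from $\X^{i-2}\times\Y^j$ and a class supported over $\infty\in\p^1$. The first contributes $\delta_X\cdot M_{i-2,j}$, and the second has already been treated. Two points of $\Y$ are handled in the same way.
\end{itemize}

Next, $s^2=0$. Indeed, the divisor of $u$ on $\X$ is $R-(a+1)(\infty_++\infty_-)$, where $R$ is the ramification divisor. Push this relation forward along the diagonal and apply $(1-\iota)\times(1-\iota)$. The term $R$ disappears, and what remains is $2(a+1)\,s\times s=0$. Together with \eqref{kimura}, this shows that the listed monomials span $M$.

Statement (1) holds because $\delta_X$ and $\delta_Y$ are the middle K\"unneth components of the diagonals. In (2), the monomial is the image of the degree zero divisor $s$ under a correspondence. Up to a nonzero scalar, this correspondence acts on $H^1(X)$ by
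\[
\alpha\mapsto(\alpha\wedge\theta_X^m)\otimes\theta_Y^n.
\]
This map is injective for $m<a$ and $n\leq b$, so the induced map of intermediate Jacobians has finite kernel. Hence the monomial vanishes if and only if $\infty_+-\infty_-$ is torsion. Equivalently, $\mathbb C[x,u]/(u^2-f_1)$ has a nonconstant unit, which is Abel's classical criterion for $f_1$ to be Pellian.

Finally, on a curve $X$ of genus $a\geq1$ the class $p-\iota p$ is torsion for only countably many $p$, and any unramified $p$ can be moved to $\infty_+$. So a very general $f_1$ is not Pellian. The monomials are therefore nonzero, and they lie in distinct summands $M_{i,j}$.
\end{proof}

\section{Universal moduli of rank 2 Higgs bundles}\label{sec:two}

Tensoring with $\mO(w)$ reduces us to $d=1$, and by Lemma \ref{atlas} we may work over $S$. Put
\[
p_k(T)=\sum_{n,l\geq0,\ 2n+l\leq k}T^{n+l}.
\]

\begin{lemma}\label{invpart}
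For $k\leq2g$, the Chow ring of $\mC^{(k)}$ maps isomorphically onto the monodromy invariant cohomology of a fiber, and its Hilbert series is $p_k$. The first statement also holds for $\mathcal U$.
\end{lemma}

\begin{proof}
We have $\fh(\mC^{(k)})=\bigoplus_{j\leq k}\Sym^j\fm_\mC\otimes\fh(\p^{k-j})$. The symplectic invariants of $\bigwedge^jH^1(C)$ are spanned by $\theta^{j/2}$ for even $j$ and vanish for odd $j$. Apply Theorem \ref{Mthm} with $\Y=\mC$, and then \eqref{Udec}.
\end{proof}

For $0\leq a\leq g-1$, let $M^{(a)}$ be the algebra of Section \ref{sec:powers} with $b=g-1-a$, over the base $B_a$ of pairs for which $f_1f_2$ is squarefree.

\begin{proposition}\label{varpart}
For odd $k\leq2g-3$ we have
\[
A^*(F_k)=A^*(\mC^{(k)})\oplus\bigoplus_{a=0}^{g-1}\ \bigoplus_{i+j=k}M^{(a)}_{i,j}.
\]
The motive of the fiber over $f$ is
\[
\fh(C^{(k)})\oplus\bigoplus_{f=f_1f_2}\ \bigoplus_{i+j=k}\Sym^i\fm_X\otimes\Sym^j\fm_Y,
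\]
where $f_1$ runs over the monic factors of positive even degree. A class in $M_{i,j}^{(a)}$ restricts to the tuple of its restrictions to the points of $B_a$ above $f$.
\end{proposition}

\begin{proof}
Since $K=\mO((2g-2)w)$, we can rewrite \eqref{Fm} as $F_k=\{(D,M):M^2\simeq\mO(D-kw)\}$. Pass to the $\mathfrak S_{2g+1}$-cover $\widehat S\to S$ that orders the roots of $f$. There $\Gamma=J[2]$ is constant. The map
\[
\widetilde{\mC}^k\to F_k,\qquad(p_i,M_i)_i\mapsto\Big(\sum p_i,\bigotimes M_i\Big)
\]
is the quotient by $\ker(\Gamma^k\to\Gamma)\rtimes\mathfrak S_k$. Hence
\[
\fh(F_k)=\bigoplus_{\chi}\Sym^k\fh(\widetilde{\mC})_\chi,
\]
where $\chi$ runs over the characters of $\Gamma$. The trivial character gives $\fh(\mC^{(k)})$.

The nontrivial characters correspond to the connected \'etale double covers of $C$. These are the curves
\[
u^2=f_1(x),\qquad v^2=f_2(x),\qquad y=uv,
\]
indexed by the factorizations in the statement. As $f_1$ is monic, such a cover has a distinguished point over $w$, the one above $\infty_+$. The cover $\widetilde{\mC}/\ker\chi$ also has one, the image of $(w,\mO)$. A pointed connected cover has no automorphisms, so the two families are canonically isomorphic.

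The deck involution is $(u,v)\mapsto(-u,-v)$, which gives $\fh(\widetilde{\mC})_\chi=\fm_\X\oplus\fm_\Y$. Expanding the symmetric power proves the formula for a fiber. To descend to $S$, take invariants under $\mathfrak S_{2g+1}$. The factorizations with $\deg f_1=2a+2$ form one orbit, and the quotient of $\widehat S$ by a stabilizer is $B_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
Combine Propositions \ref{BBprop} and \ref{varpart}. Since $k$ is odd, the summands indexed by factorizations contribute only odd cohomology to $N_C$. By Lemma \ref{invpart}, the Chow groups of the remaining summands map isomorphically onto the even monodromy invariants. This gives the exact sequence, with
\[
\fK=\bigoplus_{a=0}^{g-1}\ \bigoplus_{\substack{i+j\leq2g-3\\ i+j\text{ odd}}}M^{(a)}_{i,j}.
\]
By Theorem \ref{Mthm}, a basis of $\fK$ is formed by the classes
\[
z_{a,m,n}=\Phi(s\,\delta_X^m\delta_Y^n),\qquad m,n\geq0,\quad m+1\leq a\leq g-1-n.
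\]
Here $k=2(m+n)+1$, so $z_{a,m,n}$ has codimension
\[
(3g-3-k)+(m+n+1)=3g-3-(m+n).
\]
For $m+n=j$ there are $j+1$ choices of $(m,n)$ and $g-1-j$ choices of $a$. This gives $\hilb(\fK)$, whose value at $T=1$ is $\binom{g+1}3$. Adding the other summands, we obtain
\begin{equation}\label{fullseries}
\hilb A^*(\N)=T^{g-1}p_{g-1}+\sum_{i=0}^{g-2}\Big((T^i+T^{3g-3-2i})\,p_i+T^{3g-4-2i}p_{2i+1}\Big)+\hilb(\fK).
\end{equation}
In particular $A^*(\N)$ vanishes above codimension $3g-3$. As $\fK$ starts in codimension $2g-1$, its square is zero.

The kernel of $A^*(\N)\to A^*(N_C)$ lies in $\fK$. Distinct classes $z_{a,m,n}$ restrict to disjoint sets of direct summands of $A^*(N_C)$. By Theorem \ref{Mthm}(2), the restriction of $z_{a,m,n}$ is zero exactly when every monic factor of $f$ of degree $2a+2$ is Pellian. Every $a$ from $1$ to $g-1$ occurs, and (2) follows.
\end{proof}

\section{Higgs bundles of arbitrary rank}\label{sec:all}

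We prove parts (1) and (2) of Theorem \ref{main} together. Let $\Sigma\subset C$ be $\{w\}$ in case (1), and the set of all Weierstrass points in case (2).

Choose $0<j<r$ with $j\equiv d\pmod r$. Let $F=F_{\mathbf m}$, where $m_j=1$ and the other entries are zero. Since $j$ is prime to $r$, the map $\pi:F\to C$ is the maximal abelian \'etale cover of exponent $r$. Thus $F$ is a connected curve and $\pi_*\mO_F=\bigoplus_{L\in J[r]}L$.

For $w'\in\Sigma$, the bundle $\Lambda K^{r(r-1)/2}(-jw')$ is a power of $\mO(rw')$. It has a distinguished $r$-th root, namely the corresponding power of $\mO(w')$. This lifts $\Sigma$ to a divisor $\widetilde\Sigma\subset F$ defined over the whole base. Put
\[
z=r^{2g}\,\widetilde\Sigma-\pi^*\Sigma.
\]
This divisor has degree zero on each fiber. By Proposition \ref{BBprop}, it remains to prove the following.

\begin{proposition}
The class of $z$ has infinite order on a very general fiber.
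\end{proposition}

\begin{proof}
Otherwise some multiple $nz$, $n>0$, is principal on every fiber. Locally on the base, write $nz=\operatorname{div}(\varphi)$ and put $\eta=d\varphi/\varphi$. The periods of $\eta$ lie in $2\pi i\Z$, so its class in $H^1(F\setminus\pi^{-1}\Sigma,\mathbb C)$ is flat. The same is true of its isotypic components
\[
\eta_L\in H^0(C,KL(\Sigma)),\qquad L\in J[r].
\]
On a fiber of $\pi$ over $\Sigma$, the residues of $\eta$ form a constant function plus a nonzero multiple of a delta function. Hence $\eta_L\neq0$ for all $L\neq\mO$.

The Kodaira--Spencer classes of our family fill out $H^1(C,T_C(-\Sigma))^\iota$. Since $\eta_L$ is flat, its cup product with each of them vanishes in $H^1(C,L)$. By Serre duality,
\begin{equation}\label{anti}
\eta_L\,\omega\in H^0(C,K^2(\Sigma))\ \text{ is anti-invariant under $\iota$, for all }\omega\in H^0(C,KL^{-1}).
\end{equation}
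Note that $h^0(KL^{-1})=g-1$ for $L\neq\mO$.

Suppose $g\geq3$. By \eqref{anti}, the ratio of any two sections of $KL^{-1}$ is $\iota$-invariant. The moving part of $|KL^{-1}|$ is therefore pulled back from a linear system on $\p^1$ of degree at least $g-2$. So $HL^{-1}$ is effective for every $L\in J[r]$, and $J[r]$ lies in a translate of the theta divisor $\Theta$.

This is impossible. The divisors $r\cdot t_\gamma^*\Theta$, for $\gamma\in J[r]$, span $|r\Theta|$ because the theta group acts irreducibly \cite{Mu}. Since $|r\Theta|$ has no base points, these divisors have no common point.

Suppose $g=2$, so that $\Sigma=\{w\}$. A nonzero anti-invariant section of $K^2(w)$ vanishes at the other five Weierstrass points, and by degree it has no further zeros. So the divisor of $\omega$ is a sum of two of these five points. This leaves at most $10$ possibilities for $L$, whereas there are $r^4-1\geq15$.
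\end{proof}

\section{Odd rank and the Gross--Schoen cycle}\label{sec:odd}

In this section $d$ is even, so $r\geq3$ is odd, and $g\geq4$. A \emph{dihedral cover} will mean a connected degree $r$ cover $\phi:X\to\p^1$ with $2g+2$ branch points, whose local monodromies act on the fiber $\Z/r$ by reflections $i\mapsto c-i$. Its Galois closure is an \'etale cyclic cover of degree $r$ of the hyperelliptic curve with the same branch points.

\subsection{Ceresa cycles of dihedral covers}

For a family of curves $X$, let $\nu$ be the normal function of the Ceresa cycle $X-[-1]_*X$ in $JX$ \cite{Ce}. Let $\xi\in H^1(T_X)$ be a tangent vector of the family, and let $\Omega\in H^{2,1}(JX)$ satisfy $\xi\cdot\Omega=0$. Griffiths' infinitesimal invariant is
\[
\delta\nu(\xi\otimes\Omega)=\langle\nabla_\xi\widetilde\nu,\Omega\rangle,
\]
where $\widetilde\nu$ is any local holomorphic lift of $\nu$ to $H_3(JX,\mathbb C)$.

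\begin{theorem}[Collino--Pirola \cite{CP}]\label{CPthm}
Represent $\xi$ by a Dolbeault form. Let $\omega_1,\omega_2\in H^0(K_X)$ satisfy $\xi\cdot\omega_i=\bar\partial h_i$ for smooth functions $h_i$, and let $\sigma\in H^{0,1}(X)$ pair to zero with $\omega_1$ and $\omega_2$. Then, up to a nonzero constant,
\[
\delta\nu(\xi\otimes\omega_1\wedge\omega_2\wedge\sigma)=\int_X(h_1\omega_2-h_2\omega_1)\wedge\sigma.
\]
\end{theorem}

\begin{proposition}\label{dihedral}
There is a dihedral cover $X$ whose Ceresa cycle has infinite order modulo algebraic equivalence.
\end{proposition}

\begin{proof}
\emph{Step 1: a cyclic cover.} Write $g+1=2k+1-\epsilon$ with $\epsilon\in\{1,2\}$, so that $k\geq3$. Choose coprime squarefree polynomials $P,Q$ of degrees $k$ and $k-\epsilon$. Let $X_0$ be the smooth model of
\[
y^r=P(x)/Q(x).
\]
It is totally ramified over $g+1$ points: the roots of $PQ$ and $\infty$. Let $D$ be the reduced divisor over the roots of $P$. It is the zero divisor of $y$.

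The form $\omega_0=y\,dx/P$ has order $0$ along $D$, order $r-2$ over the roots of $Q$, and order $(k-1)r-1-\epsilon$ at infinity. The function $y$ has simple poles over the roots of $Q$. At infinity, $x$ and $y$ have poles of orders $r$ and $\epsilon$. Hence $\omega_0$, $x\omega_0$ and $y\omega_0$ are holomorphic.

\emph{Step 2: its dihedral deformations.} We use the classical deformation of $\zeta^r$ to the Chebyshev polynomial $E_r(\zeta,t)$, defined by $E_r(\zeta+t/\zeta,t)=\zeta^r+(t/\zeta)^r$; compare \cite{TTV}. Near each of the $g+1$ ramification points $p$, write $x=x(p)+\zeta^r$. Over a small disc, replace this map by
\[
x=x(p)+E_r(\zeta',t_p),
\]
and leave the cover unchanged outside the discs. This gives a smooth family $X_t$ over a polydisc. The gluing is $\zeta'=\zeta+t_p/\zeta+O(t_p^2)$. So at $t=0$ the vector $\partial/\partial t_p$ has as Kodaira--Spencer class the Schiffer variation $\pm\zeta^{-1}\partial_\zeta$ at $p$.

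If all $t_p$ are nonzero, each branch point splits in two. The two new local monodromies are involutions which conjugate the old one to its inverse. The old one generates the translations of the fiber $\Z/r$, so the new ones are reflections. Thus $X_t$ is a dihedral cover.

\emph{Step 3: the infinitesimal invariant.} Choose $c$ with $P(c)\neq0$, and put $\omega_1=(x-c)\omega_0$ and $\omega_2=y\omega_0$. Near $D$, the vector field $1/(y\omega_1)$ has simple poles along $D$. Let $\varrho$ be a cutoff function supported near $D$ and equal to $1$ around $D$, and set
\[
\xi=\frac{\bar\partial\varrho}{y\,\omega_1}.
\]
This is a combination of the Schiffer variations at $D$, so it is tangent to our family. We have $\xi\cdot\omega_i=\bar\partial h_i$ for the smooth functions
\[
h_1=\frac{\varrho-1}{y},\qquad h_2=\frac{\varrho}{x-c},\qquad\text{and}\qquad h_1\omega_2-h_2\omega_1=-\omega_0.
\]
The class $\sigma=\xi\cdot\omega_0$ pairs to zero with $\omega_1$ and $\omega_2$, because $\xi$ acts symmetrically. Put
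\[
\Omega=\omega_1\wedge\omega_2\wedge\sigma=\xi\cdot(\omega_1\wedge\omega_2\wedge\omega_0).
\]
By Theorem \ref{CPthm}, $\delta\nu(\xi\otimes\Omega)$ is a nonzero multiple of
\[
\sum_{p\in D}\Res_p\frac{\omega_0^2}{y\,\omega_1}=\sum_{p\in D}\Res_p\frac{dx}{(x-c)P(x)}=-\frac{r}{P(c)}\neq0.
\]

\emph{Step 4: conclusion.} Suppose the proposition is false. Whenever all $t_p$ are nonzero, a multiple of $\nu(t)$ then lies in the intermediate Jacobian of a rational Hodge substructure $V\subset H_3(JX_t)$ that annihilates $H^{3,0}$. There are only countably many multiples and rational subspaces. By Baire's theorem, one multiple and one flat $V$ work on the whole polydisc.

This multiple of $\nu$ has a lift with values in $V_{\mathbb C}$, and the derivative of the lift lies in $V_{\mathbb C}$ too. Since $V$ is flat and annihilates $H^{3,0}$ everywhere, it annihilates $\xi\cdot H^{3,0}$, which contains $\Omega$. So $\delta\nu(\xi\otimes\Omega)=0$, contradicting Step 3.
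\end{proof}

\subsection{The cycles}

Choose $0<j<r$ with $j\equiv d/2\pmod r$. Then $j$ is prime to $r$. Call a triple $(a,b,c)$ in $\{1,\dots,r-1\}\setminus\{j\}$ \emph{admissible} if $r$ divides $a+b+c$.

For such a triple, put $(n_1,\dots,n_5)=(a,b,c,j,j)$. Let $F=F_{\mathbf m}$, where $m_l$ is the number of $i$ with $n_i=l$. Five points $p_i\in C$ define divisors $D_l=\sum_{n_i=l}p_i$. Let $Z\subset F$ be the surface obtained by taking the points $(p,p,p,q,\iota q)$, for $p,q\in C$, together with
\[
L=H^{(d/2-j)/r}K^{(r-1)/2}\Big(-\frac{a+b+c}r\,p\Big).
\]
Let $z_{abc}$ be the projection of $[Z]$ to the part on which $J[r]$ acts by characters of exact order $r$. This projector has rational coefficients and is invariant under automorphisms of $J[r]$. So $z_{abc}$ is defined over $\h_g$.

Fix a fiber and a Weierstrass point $w$. Let $\Delta\subset\widetilde C^3$ be the small diagonal. Let $G\subset\widetilde C^2$ be the graph of the involution $\widetilde\iota(p,M)=(\iota p,M^{-1})$. Subscripts will denote isotypic components.

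\begin{lemma}\label{extract}
The cycle $z_{abc}$ is homologically trivial on every fiber. If it is algebraically trivial on the fiber over $C$, then $\Delta_{\chi^a,\chi^b,\chi^c}$ is algebraically trivial for every character $\chi$ of order $r$.
\end{lemma}

\begin{proof}
Define $\rho:\widetilde C^5\to F$ by sending $(p_i,M_i)_i$ to the divisors $D_l$ and the bundle $L_0\otimes\bigotimes M_i^{-n_i}$. Here $L_0$ is the power of $\mO(w)$ of the appropriate degree. This map is the quotient by the group generated by the $(\gamma_i)\in J[r]^5$ with $\sum n_i\gamma_i=0$ and the permutations preserving $(n_i)$.

Under $\rho^*$, the isotypic parts for $F$ therefore land in the parts of type $(\chi^a,\chi^b,\chi^c,\chi^j,\chi^j)$. When $\chi$ has order $r$, all five characters are nontrivial, so this part of the cohomology lies in degree $5$. This proves the first claim.

The map $\rho$ sends $\Delta\times G$ onto $Z$. As $j\notin\{a,b,c\}$, the permutations above preserve $\Delta\times G$. Hence $\rho^*z_{abc}$ is a nonzero multiple of
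\[
\sum_{\operatorname{ord}\chi=r}\Delta_{\chi^a,\chi^b,\chi^c}\times G_{\chi^j,\chi^j}.
\]
If the sum is algebraically trivial, then so is each term. The involution $\widetilde\iota$ exchanges the $\chi^j$-part of $H^1(\widetilde C)$ with its dual, the $\chi^{-j}$-part. So $G_{\chi^j,\chi^j}$ has nonzero cohomology class, and its intersection number with some divisor on $\widetilde C^2$ is nonzero. Intersect with that divisor and push forward to $\widetilde C^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Proposition \ref{BBprop}, it suffices to show that some $z_{abc}$ is not algebraically trivial on a very general fiber. Suppose otherwise. Then all of them are algebraically trivial on all fibers.

Let $\phi:X\to\p^1$ be any dihedral cover, with Galois closure $\tau:C'\to X$. Let $C$ be the associated hyperelliptic curve. Then $C'=\widetilde C/\ker\psi$ for a character $\psi$ of order $r$. Let $e'$ be the projector of $\fh(C')$ onto the nontrivial characters of $\Z/r$. The small diagonal $\Delta'\subset C'^3$ is invariant under the diagonal action of $\Z/r$, so
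\[
e'^{\otimes3}\Delta'=\sum\Delta'_{\psi^a,\psi^b,\psi^c},
\]
summed over nonzero residues with $a+b+c\equiv0$.

For each term there is a unit $t$ modulo $r$ with $tj\notin\{a,b,c\}$. Indeed, there are at least four units if $r\geq5$, while $a=b=c$ if $r=3$. The triple $(a/t,b/t,c/t)$ is then admissible. Apply Lemma \ref{extract} with $\chi=\psi^t$ and push forward to $C'^3$. This shows that each term, and hence $e'^{\otimes3}\Delta'$, is algebraically trivial.

As correspondences, $\tau\circ e'=\varpi\circ\tau$, where
\[
\varpi=\Delta_X-\tfrac1r[X\times_{\p^1}X].
\]
For a point $o\in X$, this is algebraically equivalent to $\Delta_X-o\times X-X\times o$. Modulo algebraic equivalence, the image of the small diagonal of $X$ under $\varpi^{\otimes3}$ is therefore the Gross--Schoen cycle of $X$. So that cycle is algebraically trivial.

Its image under the sum map $X^3\to JX$ is
\[
[3]_*X-3[2]_*X+3X=\sum_{s\geq1}(3^{s+2}-3\cdot2^{s+2}+3)\,X_{(s)},
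\]
where the $X_{(s)}$ are the Beauville components \cite{Be}. All these coefficients are nonzero. Thus $X_{(s)}$ is algebraically trivial for every $s\geq1$, and so is the Ceresa cycle. This contradicts Proposition \ref{dihedral}.
\end{proof}

\section{Remarks on vector bundles}

\begin{rem}
The map $\Phi$ is equivariant for $J[r]$, and all the cycles above lie in nontrivial isotypic parts. In rank $2$, averaging over $J[2]$ kills all of $\fK$. So the quotient family $\N^w(2,d,g)/J[2]$ of $\mathrm{PGL}_2$-Higgs bundles does have the strong Franchetta property.
\end{rem}

\begin{rem}
Our cycles are detected by the Abel--Jacobi map, and no such cycle exists on the universal moduli of vector bundles in any rank. On the generators of Atiyah and Bott \cite{AB}, and hence on all of $H^k(U_C(r,\Lambda))$, the involution $\iota$ acts by $(-1)^k$. The restriction of a universal cycle is $\iota$-invariant, so its Abel--Jacobi invariant is torsion. For Higgs bundles this argument breaks down, because $\iota$ does not act by $-1$ on the cohomology of the Prym varieties.
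\end{rem}

\end{document}
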